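# A Short Proof of Well-Posedness for the 2-D Immersed Boundary Problem: the Navier-Stokes Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong and Wei proved that the equations of a closed Hookean string in a planar Navier-Stokes flow have a unique maximal mild solution, provided the initial string is a well-stretched $C^1$ curve and the initial velocity lies in $L^p(\mathbb R^2)$, $2<p<\infty$. We give a short, self-contained proof of this theorem, with all of its short-time bounds, and of the accompanying blow-up criterion. The inertia of the fluid is treated as a time delay in a contour equation. The delay is controlled by two derivatives of a single functional on $C^1\times C^1$, with no cancellation and no Hölder estimate of the string velocity. The contraction runs at the Hölder exponent that appears in the definition of a mild solution, so uniqueness needs no bootstrap to a higher exponent.

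## 1. Introduction

An elastic loop placed in a viscous fluid drives the fluid by its tension and is carried along by the resulting flow. Peskin's immersed boundary formulation [10] describes this coupling through a force concentrated on a moving curve. For a fluid with inertia, the basic existence and uniqueness theorem is due to Tong and Wei [11, Theorem 2.1]. Our purpose is to prove that theorem, at full strength, by a shorter route.

### 1.1. Problem formulation

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. The unknowns are the position $X(s,t)\in\mathbb R^2$ of the material point $s\in\mathbb T$, the velocity $u(x,t)$, and the pressure $P(x,t)$. A prime on a function denotes $\partial_s$. With $\nu>0$ the inverse Reynolds number, the dimensionless equations are

$$\nu^{-1}(\partial_tu+u\cdot\nabla u)+\nabla P=\Delta u+\int_{\mathbb T}X''(s,t)\,\delta(x-X(s,t))\,ds,\qquad \operatorname{div}u=0,\tag{1.1}$$

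$$\partial_tX(s,t)=u(X(s,t),t),\qquad (u,X)|_{t=0}=(u_0,X_0).\tag{1.2}$$

### 1.2. Related studies

Without inertia, (1.1)-(1.2) reduces to a contour equation, known as the Peskin problem. It was first solved by Lin and Tong [8] and by Mori, Rodenberg, and Spirn [9]. Critical data were later treated by Chen and Nguyen [3], Cameron and Strain [1], and Chen, Hu, and Nguyen [2], among others.

The only proof we know for positive Reynolds number is that of [11]. It constructs the pair $(u,X)$ by contraction, at a Hölder exponent larger than $\frac12$, in a space that also controls Hölder norms of $\partial_tX$. Its longest estimates concern the inertial correction to the string velocity. Uniqueness then requires a bootstrap from the exponent $\frac1p$ in the definition of a solution, and continuation requires a further regularity argument. The changes that remove these steps are described at the end of Section 2.2.

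We keep several ideas from earlier work.

- From [11] we take the notion of solution, the representation of the Stokes field by heat flow, and the comparison with the string frozen at the present time. The quadratic bound for the Stokes remainder, the Morrey estimate for differences of flows, and the Hölder estimates for time integrals also follow [11].
- The treatment of the Stokes remainder through a kernel that is an exact derivative comes from [9].
- The iteration for the fluid is the classical one of Fabes, Jones, and Rivière [4] and Kato [5]. See [6] for its use in Morrey spaces.

Everything we need from these papers is proved below. We do not revisit the results of [11] on higher regularity, the zero-Reynolds-number limit, the energy law, or global solutions. In particular, our intermediate estimates do not track the sharp dependence on $\nu$ that is used there.

### 1.3. Organization of the paper

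Section 2 fixes notation, decomposes the flow, and states the theorems. Section 3 estimates each part of the decomposition. Section 4 constructs a local solution, and Section 5 proves uniqueness and continuation. Elementary linear estimates are proved in Appendix A.

## 2. Preliminaries and Main Results

### 2.1. Definitions and notations

Fix $p\in(2,\infty)$ and put
$$\gamma=\tfrac1p\in(0,\tfrac12),\qquad \beta=\tfrac12+\gamma .$$
We write $\|\cdot\|_q$ for the $L^q$ norm, $[\cdot]_\alpha$ for the Hölder seminorm, and $\|f\|_{C^\alpha}=\|f\|_\infty+[f]_\alpha$. The distance on $\mathbb T$ is $|s-s'|$. A curve is *well-stretched* if
$$|X|_*:=\inf_{s\ne s'}\frac{|X(s)-X(s')|}{|s-s'|}>0 .$$
Let $\Lambda=(-\partial_s^2)^{1/2}$, let $\mathbb P$ be the Leray projection, and set
$$S(t)=e^{-t\Lambda/4},\qquad \mathcal I[W](t)=\int_0^tS(t-\tau)W(\tau)\,d\tau,\qquad \mathcal B[f](t)=-\int_0^te^{r\Delta}\mathbb P\operatorname{div}f(t-r)\,dr .$$

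For $0<\alpha<1$, the following norms are adapted to the length $\sqrt r$:
$$\|f\|_{\alpha;r}=\|f\|_\infty+r^{\alpha/2}[f]_\alpha,\qquad \|f\|_{1+\alpha;r}=\|f\|_\infty+r^{1/2}\|\nabla f\|_{\alpha;r},\qquad \|\zeta\|_{(r)}=\|\zeta'\|_\infty+r^{-1/2}\|\zeta\|_\infty .$$
The first is submultiplicative. On a time interval $(0,T]$ we use
$$\|X\|_{\mathcal X}=\sup_t\big(\|X'(t)\|_\infty+t^\gamma[X'(t)]_\gamma\big)+\sup_{0<r\le t\le T}(t/r)^\gamma\|X(t)-X(t-r)\|_{(r)},$$
$$\epsilon_X=\epsilon_X(T)=\sup_t t^{\gamma/2}[X'(t)]_{\gamma/2},\qquad N_\alpha(W)=\sup_t\big(t^{1/2}\|W(t)\|_\infty+t^\alpha[W(t)]_\alpha\big),$$
$$\|u\|_{\mathcal U_\alpha}=\sup_t\big(\|u(t)\|_p+t^\gamma\|u(t)\|_{\alpha;t}\big).$$
By interpolation, $\epsilon_X\le\|X\|_{\mathcal X}$. We also need the Morrey norm
$$\|f\|_{\mathcal M}=\sup_{x,\rho}\rho^{-1-\gamma}\int_{B(x,\rho)}|f| .$$

Apart from elementary bounds for the heat and Poisson kernels, we quote two classical facts.

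- The kernel $K_r$ of $e^{r\Delta}\mathbb P$ is smooth and satisfies [7, Proposition 11.1]
$$|\nabla^kK_r(x)|\le C_k(\sqrt r+|x|)^{-2-k},\qquad k\ge0.\tag{2.1}$$
- By Privalov's theorem [12, Chapter III], $\|\Lambda X\|_{C^\gamma}\le C[X']_\gamma$.

### 2.2. Basic quantities and decomposition of the flow field

Let $G(x)=\frac1{4\pi}\big(-\log|x|\,\mathrm{Id}+x\otimes x/|x|^2\big)$ be the Stokeslet, the kernel of $(-\Delta)^{-1}\mathbb P$. Thus $\nabla G=\int_0^\infty\nabla K_r\,dr$ away from the origin.

Given a well-stretched $X\in C^{1,\gamma}(\mathbb T)$ and $x\in\mathbb R^2$, let $s_x$ minimize $|x-X(\cdot)|$. The triangle inequality gives
$$|X|_*\,|s'-s_x|\le2|x-X(s')|.\tag{2.2}$$
The Stokes field of $X$ and the Stokes remainder are
$$u_X(x)=-\int_{\mathbb T}\partial_{s'}\big[G(x-X(s'))\big]\big(X'(s')-X'(s_x)\big)\,ds',\qquad g_X=u_X\circ X+\tfrac14\Lambda X .$$
For a moving string and a flow $u$ we define, as in [11],
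$$u_X^\nu(t)=-\nu\int_0^t\Delta e^{\nu(t-\tau)\Delta}u_{X(\tau)}\,d\tau,\qquad h_X^\nu(t)=u_X^\nu(t)-u_{X(t)}+e^{\nu t\Delta}u_{X(t)},$$
$$B_\nu[u](t)=-\int_0^te^{\nu(t-\tau)\Delta}\mathbb P\operatorname{div}(u\otimes u)(\tau)\,d\tau .$$

Both $u_X$ and $u_X^\nu$ are built from the divergence-free fields
$$F_r[X](x)=\int_{\mathbb T}(X'(s')\cdot\nabla)K_r(x-X(s'))\,X'(s')\,ds'=-\int_{\mathbb T}\partial_{s'}\big[K_r(x-X(s'))\big]\big(X'(s')-c\big)\,ds',\tag{2.3}$$
where $c\in\mathbb R^2$ is arbitrary. Take $c=X'(s_x)$. Then (2.1), (2.2), and Fubini's theorem give $u_X=\int_0^\infty F_r[X]\,dr$. Since $e^{t\Delta}F_r=F_{t+r}$, it follows that $-\Delta e^{t\Delta}u_X=F_t[X]$.

We shall reduce to $\nu=1$, and we write $a_X=u_X^1$. Then
$$u_{X(t)}=\int_0^\infty F_r[X(t)]\,dr,\qquad a_X(t)=\int_0^tF_r[X(t-r)]\,dr.\tag{2.4}$$
Let $U$ be the Navier-Stokes flow that starts from $u_0$ with no string present. Define $b_X$ and $H_X$ by
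$$u=U+a_X+b_X,\qquad H_X(t)=\big(a_X(t)-u_{X(t)}\big)\circ X(t).$$
The equation for the string becomes
$$\partial_tX+\tfrac14\Lambda X=g_X+H_X+b_X\circ X+U\circ X.\tag{2.5}$$

The proof rests on three observations.

1. By (2.4), inertia replaces $X(t)$ by $X(t-r)$ in a kernel of width $\sqrt r$. In the norm $\|\cdot\|_{(r)}$ this is a small perturbation. Taylor's formula therefore bounds both $H_X$ and $H_X-H_Y$, using only the size of the kernel.
2. The most singular part of the flow at $t=0$ is $U$, which is smooth and independent of $X$. Once it is removed, the other terms of (2.5) can be estimated at the low exponent $\gamma=\frac1p$.
3. At this exponent the contraction estimate applies to any two mild solutions. This gives uniqueness, and continuation follows by restarting slightly before the end of the time interval.

### 2.3. Statement of the main results

Throughout, $u_0\in L^p(\mathbb R^2)$ is divergence-free and $X_0\in C^1(\mathbb T)$ is well-stretched. The following definitions are those of [11].

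**Definition 2.1.** A pair $(u,X)\in L^\infty([0,T];L^p)\times C([0,T];C^1)$ is a *mild solution* on $[0,T]$ if $\operatorname{div}u=0$,
$$\inf_{0\le t\le T}|X(t)|_*>0,\qquad \sup_{0<t\le T}t^{\gamma}[X'(t)]_{\gamma}<\infty,\tag{2.6}$$
and, for every $t\in[0,T]$,
$$u(t)=u_X^\nu(t)+e^{\nu t\Delta}u_0+B_\nu[u](t),\tag{2.7}$$
$$X(t)=S(t)X_0+\mathcal I[W](t),\qquad W=g_X+\big[h_X^\nu+e^{\nu t\Delta}(u_0-u_{X(t)})+B_\nu[u]\big]\circ X.\tag{2.8}$$
A pair defined on $[0,T_*)$ is a *maximal mild solution* if it is a mild solution on each $[0,T]$ with $T<T_*$, and it extends to no mild solution on an interval $[0,T]$ with $T\ge T_*$.

When (2.7) holds, the bracket in (2.8) equals $u-u_{X(t)}$. Hence
$$W=g_X+(u-u_X)\circ X=u\circ X+\tfrac14\Lambda X.\tag{2.9}$$

**Theorem 2.1** ([11, Theorem 2.1]). *Let*
$$M_0=\|X_0'\|_\infty,\qquad\lambda_0=|X_0|_*,\qquad Q_0=\|u_0\|_p+\lambda_0^{-1+2/p}M_0^2 .$$
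*Problem (1.1)-(1.2) has a unique maximal mild solution, with lifespan $T_*\in(0,\infty]$. There is $T\in(0,T_*)$, depending only on $p,\nu,\lambda_0,M_0,Q_0$ and a modulus of continuity of $X_0'$, such that the following hold.*

1. *$u$ is continuous on $\mathbb R^2\times(0,T]$, and, with $C_p$ depending only on $p$,*
$$\sup_{0\le t\le T}\|u(t)\|_p+\sup_{0<t\le T}(\nu t)^{1/p}\|u(t)\|_\infty\le C_pQ_0 .$$
2. *On $[0,T]$ we have $\|X'(t)\|_\infty\le2M_0$ and $|X(t)|_*\ge\lambda_0/2$, and on $(0,T]$ we have $t^{1/p}[X'(t)]_{1/p}\le4M_0$.*
3. *$X\in C^1(\mathbb T\times(0,T])$. There it satisfies $\partial_tX=-\frac14\Lambda X+W=u\circ X$ pointwise, and $t^{1/p}\|\partial_tX(t)\|_\infty\le C_p\nu^{-1/p}Q_0$.*

**Theorem 2.2** ([11, Theorem 2.3]). *If $T_*<\infty$, at least one of the following holds:*

- *(a) $\limsup_{t\to T_*}\|u(t)\|_p=\infty$;*
- *(b) $\liminf_{t\to T_*}|X(t)|_*=0$;*
- *(c) $X'(t_k)$ converges in $C(\mathbb T)$ for no sequence $t_k\uparrow T_*$, so that $\{X'(t):t<T_*\}$ is not precompact.*

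**Remark 2.1.** The substitution $X\mapsto\nu^{-1/2}X$, $u\mapsto\nu^{-1/2}u(\nu^{1/2}x,t)$ turns (2.7)-(2.8) into the same equations with $\nu=1$. It multiplies $M_0$ and $\lambda_0$ by $\nu^{-1/2}$, and it multiplies $Q_0$ and $\|u\|_p$ by $\nu^{-1/2-1/p}$. Both theorems are invariant under it, so **we take $\nu=1$ from now on**.

## 3. Estimates for the Basic Quantities

### 3.1. Summary of the estimates

Let $0<t\le T\le1$. Fix $\lambda,R,Q>0$ with $\|u_0\|_p\le Q$. Constants $C$ depend only on $p,\lambda,R,Q$, and constants $C_p$ depend only on $p$. Define
$$\mathcal O=\big\{X\in C([0,T];C^1):\ |X(t)|_*\ge\lambda,\ \ \|X'(t)\|_\infty+t^\gamma[X'(t)]_\gamma\le R\big\},$$
and, when $|X_0|_*\ge2\lambda$,
$$\mathcal A=\big\{X\in C([0,T];C^1):\ X(0)=X_0,\ \ \|X'(t)-X_0'\|_\infty\le\lambda,\ \ \|X\|_{\mathcal X}\le R\big\}.$$
Then $\mathcal A$ is a convex subset of $\mathcal O$. For $X,Y\in\mathcal A$ we always write $Z=X-Y$ and $X_\theta=Y+\theta Z$, $0\le\theta\le1$. Since $Z(0)=0$, the choice $r=t$ in the definition of the norm gives
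$$\|Z(t)\|_{(t)}\le\|Z\|_{\mathcal X}.\tag{3.1}$$

**Lemma 3.1.** *For $X,Y\in\mathcal A$,*
$$t^\gamma\|g_X(t)\|_{C^\gamma}\le C\epsilon_X^2,\qquad t^\gamma\|g_X(t)-g_Y(t)\|_{C^\gamma}\le C(\epsilon_X+\epsilon_Y)\|Z\|_{\mathcal X}.$$

**Lemma 3.2.** *For $X,Y\in\mathcal A$,*
$$\|H_X(t)\|_{C^\gamma}\le Ct^{-\gamma/2},\qquad \|H_X(t)-H_Y(t)\|_{C^\gamma}\le Ct^{-\gamma/2}\|Z\|_{\mathcal X}.$$

**Lemma 3.3.** *For $X\in\mathcal O$,*
$$\|a_X(t)\|_p+t^\gamma\|a_X(t)\|_{\gamma;t}\le Ct^{\gamma/2}.$$
*For $X,Y\in\mathcal A$,*
$$\|a_X(t)-a_Y(t)\|_{\mathcal M}\le Ct^{1/2-\gamma}\|Z\|_{\mathcal X}.$$

**Lemma 3.4.** *There is $T_0=T_0(p,\lambda,R,Q)\in(0,1]$ with the following property. If $T\le T_0$ and $X\in\mathcal O$, then (2.7) has exactly one solution $u=u[X]$ in $L^\infty([0,T];L^p)$. It is divergence-free, and $u=U+a_X+b_X$, where $U$ does not depend on $X$ and*
$$\|u\|_{\mathcal U_\gamma}\le C_p\|u_0\|_p+CT^{\gamma/2},\qquad\|U(t)\|_{1+\beta;t}\le Ct^{-\gamma},\qquad\|b_X(t)\|_{1+\gamma;t}\le Ct^{(1-3\gamma)/2}.$$
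*For $X,Y\in\mathcal A$,*
$$\|b_X(t)-b_Y(t)\|_{\gamma;t}\le Ct^{(1-3\gamma)/2}\|Z\|_{\mathcal X}.$$

### 3.2. Estimates for $g_X$

*Proof of Lemma 3.1.* Fix $t$. Put $\alpha=\gamma/2$ and $h=s-s'\in[-\pi,\pi]$. For a curve $\xi$, let
$$L_\xi(s,s')=\frac{\xi(s)-\xi(s')}{2\sin(h/2)} .$$
We have $G(x/\rho)=G(x)+\frac1{4\pi}\log|\rho|\,\mathrm{Id}$ for real $\rho\neq0$, and
$$\Lambda X(s)=\frac1{2\pi}\int_{\mathbb T}\cot(h/2)\,(X'(s')-X'(s))\,ds'.$$
Therefore
$$g_X(s)=-\int_{\mathbb T}k_X(s,s')X'(s')\,ds',\qquad k_X=\partial_{s'}[G(L_X)].$$
Here we used $\int k_X\,ds'=0$, which holds because $G(L_X)$ is continuous on $\mathbb T^2$ and $k_X$ is integrable by (3.3) below.

For $D=(\xi(s)-\xi(s'))/h$ we compute
$$\partial_sD=\frac{\xi'(s)-D}h,\qquad\partial_{s'}D=\frac{D-\xi'(s')}h,\qquad\partial_s\partial_{s'}D=\frac{\xi'(s)+\xi'(s')-2D}{h^2}.$$
The factor $h/(2\sin(h/2))$ is smooth. Also $\|\xi'\|_\infty\le C[\xi']_\alpha$, because $\xi'$ has mean zero. Hence
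$$|L_\xi|+|h||\partial_sL_\xi|\le C\|\xi'\|_\infty,\qquad|\partial_{s'}L_\xi|+|h||\partial_s\partial_{s'}L_\xi|\le C[\xi']_\alpha|h|^{\alpha-1}.\tag{3.2}$$

The values of $L_{X_\theta}$ lie in a fixed annulus, where $G$ is smooth. Expand $k_{X_\theta}$, $\partial_sk_{X_\theta}$, and their $\theta$-derivatives by the chain rule. Each term has exactly one factor carrying $\partial_{s'}$. We apply the second bound of (3.2) to that factor and the first bound to the others. With $A=[X']_\alpha+[Y']_\alpha$, this gives
$$|k|+|h||\partial_sk|\le\kappa|h|^{\alpha-1},\qquad\kappa=\begin{cases}C[X']_\alpha,&k=k_X,\\ C\big([Z']_\alpha+A\|Z'\|_\infty\big),&k=k_X-k_Y.\end{cases}\tag{3.3}$$

Any kernel that satisfies (3.3) and $\int k\,ds'=0$ obeys
$$\Big\|\int_{\mathbb T}k(\cdot,s')f(s')\,ds'\Big\|_{C^{2\alpha}}\le C\kappa[f]_\alpha.\tag{3.4}$$
For the supremum, subtract $f(s)$ from $f(s')$. For the increment between two points with $|s_1-s_2|=d$, subtract $f(s_1)$ in both integrals. The region $|s'-s_1|\le2d$ contributes at most $C\kappa[f]_\alpha d^{2\alpha}$. Its complement contributes at most
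$$C\kappa[f]_\alpha\,d\int_{2d}^\infty\rho^{2\alpha-2}\,d\rho\le C\kappa[f]_\alpha d^{2\alpha}.$$

Apply (3.4) to $g_X$ and to $g_Y-g_X=\int k_XZ'\,ds'+\int(k_X-k_Y)Y'\,ds'$. We obtain
$$\|g_X\|_{C^\gamma}\le C[X']_\alpha^2,\qquad\|g_X-g_Y\|_{C^\gamma}\le CA\big([Z']_\alpha+A\|Z'\|_\infty\big).$$
Multiply by $t^\gamma$, and use $\epsilon_X,\epsilon_Y\le R$ and $\epsilon_Z\le\|Z\|_{\mathcal X}$. ∎

### 3.3. Estimates for $H_X$

*Proof of Lemma 3.2.* For $r>0$ and two fixed curves $X,\zeta\in C^1(\mathbb T)$, define
$$\mathcal F_r(X,\zeta)=F_r[X+\zeta]\circ X .$$
Give such pairs the seminorm $|(X,\zeta)|_r=\|X'\|_\infty+\|\zeta\|_{(r)}$. We claim that, wherever $|X|_*\ge\lambda$ and $|(X,\zeta)|_r\le2R$, the derivatives of $\mathcal F_r$ in directions $e_i$ satisfy
$$\big\|d^n\mathcal F_r(X,\zeta)[e_1,\dots,e_n]\big\|_{C^\gamma}\le Cr^{-1-\gamma/2}\prod_{i=1}^n|e_i|_r,\qquad n=0,1,2.\tag{3.5}$$

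To prove this, put
$$z=X(s)-X(s')-\zeta(s'),\qquad v=X'(s')+\zeta'(s'),\qquad\ell=\sqrt r+|s-s'| .$$
Then
$$\mathcal F_r=\int_{\mathbb T}(v\cdot\nabla)K_r(z)\,v\,ds',\qquad\partial_s\mathcal F_r=\int_{\mathbb T}(X'(s)\cdot\nabla)(v\cdot\nabla)K_r(z)\,v\,ds'.$$
Since $\lambda|s-s'|\le|z|+2R\sqrt r$, (2.1) gives $|\nabla^kK_r(z)|\le C_k\ell^{-2-k}$.

The quantities $z/\ell$, $v$, and $X'(s)$ are linear in $(X,\zeta)$ and bounded by $|(X,\zeta)|_r$. A variation that falls on $z$ thus costs a factor $\ell$, and the extra derivative of $K_r$ returns a factor $\ell^{-1}$. So the $n$-th derivatives of the two integrands are bounded by $C\ell^{-3}\prod|e_i|_r$ and $C\ell^{-4}\prod|e_i|_r$. Finally,
$$\int_{\mathbb T}\ell^{-3}ds'\le C\min\{r^{-1},r^{-3/2}\},\qquad\int_{\mathbb T}\ell^{-4}ds'\le Cr^{-3/2}.$$
Now (3.5) follows from $[f]_\gamma\le2\|f\|_\infty^{1-\gamma}\|f'\|_\infty^\gamma$.

Next let $X\in\mathcal A$ and $\zeta_r=X(t-r)-X(t)$, so that $\|\zeta_r\|_{(r)}\le R(r/t)^\gamma$. By (2.4),
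$$H_X(t)=\int_0^t\!\!\int_0^1d\mathcal F_r(X(t),\eta\zeta_r)[(0,\zeta_r)]\,d\eta\,dr-\int_t^\infty\mathcal F_r(X(t),0)\,dr.\tag{3.6}$$
Hence (3.5) gives
$$\|H_X(t)\|_{C^\gamma}\le C\int_0^\infty r^{-1-\gamma/2}\min\{1,r/t\}^\gamma\,dr=Ct^{-\gamma/2}.$$

For the difference, write (3.6) for $X_\theta$ and differentiate in $\theta$. The first argument varies by $Z(t)$, and $\|Z'(t)\|_\infty\le\|Z\|_{\mathcal X}$. The delay $\zeta_r$ varies by $Z(t-r)-Z(t)$, whose $\|\cdot\|_{(r)}$ norm is at most $(r/t)^\gamma\|Z\|_{\mathcal X}$. For $r\le t$, each resulting term has $\zeta_r$ or its variation as one of its directions. By (3.5), we get the same integral multiplied by $\|Z\|_{\mathcal X}$. ∎

### 3.4. Estimates for $a_X$

*Proof of Lemma 3.3.* For a curve with $|X|_*\ge\lambda$ and for $m>2$, let
$$J_m(x)=\int_{\mathbb T}\big(\sqrt r+|x-X(s')|\big)^{-m}ds'.$$
The preimage under $X$ of a disk of radius $\rho$ has measure at most $4\rho/\lambda$. This fact, (2.2), and Fubini's theorem give
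$$\|J_m\|_\infty\le Cr^{(1-m)/2},\qquad\|J_m\|_1\le Cr^{1-m/2},\qquad\int_{B(x,\rho)}J_m\le C\rho\,r^{1-m/2}\min\{1,\rho/\sqrt r\}.\tag{3.7}$$

Use (2.3) with $c=0$. Then use it again with $c=X'(s_x)$, chosen after differentiating in $x$. By (2.1) and (2.2), $|F_r[X]|\le CJ_3$ and $|\nabla^jF_r[X]|\le C[X']_\gamma J_{3+j-\gamma}$. Hence, for $X\in\mathcal O$ and $j=0,1$,
$$\|F_r[X(t-r)]\|_p\le Cr^{\gamma/2-1},\qquad\|\nabla^jF_r[X(t-r)]\|_\infty\le Cr^{(\gamma-2-j)/2}(t-r)^{-\gamma}.\tag{3.8}$$
The first claim follows from (2.4) and Lemma A.1.

For the second, evaluate all curves at time $t-r$, and evaluate $K_r$ at $x-X_\theta(s')$. Then
$$\partial_\theta F_r[X_\theta]=\int_{\mathbb T}\big\{(Z'\cdot\nabla)K_r\,X_\theta'+(X_\theta'\cdot\nabla)K_r\,Z'\big\}\,ds'+\sum_{l=1}^2\int_{\mathbb T}\partial_{s'}[\partial_lK_r]\,Z_lX_\theta'\,ds'.$$
In the last integral we may subtract from $Z_lX_\theta'$ its value at $s_x$. With $s_x$ and $J_m$ defined by $X_\theta$, this gives
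$$|\partial_\theta F_r[X_\theta]|\le C\|Z'\|_\infty J_3+C[Z\otimes X_\theta']_\gamma J_{4-\gamma}.$$
By (3.1), at any time $\tau\le t$,
$$[Z\otimes X_\theta']_\gamma\le R[Z]_\gamma+R\tau^{-\gamma}\|Z\|_\infty\le Ct^{1/2-\gamma}\|Z\|_{\mathcal X}.$$
Also $r^{-1/2}\le t^{1/2-\gamma}r^{\gamma/2-1}$ for $r\le t\le1$. So (3.7) yields
$$\int_{B(x,\rho)}|a_X(t)-a_Y(t)|\le Ct^{1/2-\gamma}\|Z\|_{\mathcal X}\,\rho\int_0^\infty r^{\gamma/2-1}\min\{1,\rho/\sqrt r\}\,dr=Ct^{1/2-\gamma}\|Z\|_{\mathcal X}\,\rho^{1+\gamma}.\qquad∎$$

### 3.5. Estimates for the full flow

*Proof of Lemma 3.4.* We decrease $T_0$ finitely many times. Let $\alpha\in\{\gamma,\beta\}$. Lemma A.2(a) with $\mu=\gamma$ and Lemma A.2(b) with $\mu=2\gamma$ give
$$\|\mathcal B[v\otimes w]\|_{\mathcal U_\alpha}\le C_pT^{1/2-\gamma}\|v\|_{\mathcal U_\alpha}\|w\|_{\mathcal U_\alpha}.\tag{3.9}$$
So if $T^{1/2-\gamma}\|y\|_{\mathcal U_\alpha}$ is small enough, the iteration
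$$v^0=0,\qquad v^{n+1}=y+\mathcal B[v^n\otimes v^n]$$
converges in the ball of radius $2\|y\|_{\mathcal U_\alpha}$.

The heat kernel bounds give $\|e^{t\Delta}u_0\|_p+t^\gamma\|e^{t\Delta}u_0\|_{1+\beta;t}\le C_p\|u_0\|_p$. Taking $y=e^{t\Delta}u_0$ and $\alpha=\beta$ defines $U$. Lemma A.2(b) then gives
$$\|U(t)\|_{1+\beta;t}\le Ct^{-\gamma}+Ct^{1/2-2\gamma}\le Ct^{-\gamma}.$$

Taking $y=e^{t\Delta}u_0+a_X$ and $\alpha=\gamma$ defines a divergence-free solution $u$ of (2.7). By Lemma A.2(d), two solutions in $L^\infty L^p$ agree on an initial interval whose length depends only on their norms. Repeating this, they agree on $[0,T]$.

Since $u-U=a_X+\mathcal B[(u-U)\otimes u+U\otimes(u-U)]$, Lemma 3.3 and (3.9), applied on $[0,t]$, give
$$\|(u-U)(t)\|_p+t^\gamma\|(u-U)(t)\|_{\gamma;t}\le Ct^{\gamma/2}.$$
This proves the bound for $u$. It also gives $\|(u\otimes u-U\otimes U)(t)\|_{\gamma;t}\le Ct^{-3\gamma/2}$. As $b_X=\mathcal B[u\otimes u-U\otimes U]$, Lemma A.2(b) gives the bound for $b_X$.

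Finally, let $u^n$ and $\tilde u^n$ be the iterates for $X$ and $Y$, and let $m_n=\sup_{\tau\le t}\|(u^n-\tilde u^n)(\tau)\|_{\mathcal M}$. Then $m_0=0$. Lemma 3.3 and Lemma A.2(a) give
$$m_{n+1}\le Ct^{1/2-\gamma}\|Z\|_{\mathcal X}+CT^{1/2-\gamma}m_n .$$
For small $T_0$, therefore, $m_n\le Ct^{1/2-\gamma}\|Z\|_{\mathcal X}$ for all $n$. The iterates converge uniformly at each positive time, so this bound passes to the limits $u$ and $\tilde u$. Hence, for $\tau\le t$,
$$\tau^\gamma\|(u\otimes u-\tilde u\otimes\tilde u)(\tau)\|_{\mathcal M}\le Ct^{1/2-\gamma}\|Z\|_{\mathcal X}.$$
Apply Lemma A.2(c) with $\mu=\gamma$ to $b_X-b_Y=\mathcal B[u\otimes u-\tilde u\otimes\tilde u]$. ∎

## 4. Construction of the Local Solution

### 4.1. Setup of the fixed-point argument

**Proposition 4.1.** *Suppose $\lambda_0\ge2\lambda$, $M_0\le M$, $\|u_0\|_p\le Q$, and $X_0'$ has modulus of continuity $\omega$. There are $T=T(p,\lambda,M,Q,\omega)>0$ and a mild solution on $[0,T]$ that satisfies the inequalities in parts 1 and 2 of Theorem 2.1.*

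Let $\bar X(t)=S(t)X_0$. For $T\le T_0$ and $X\in\mathcal A$, define
$$\mathcal TX=\bar X+\mathcal I\big[g_X+H_X+b_X\circ X+U\circ X\big].$$
By (2.9), $(u[X],X)$ is a mild solution exactly when $\mathcal TX=X$. The smallness needed for critical data comes from the next lemma.

**Lemma 4.1.** *Suppose that $\|X'(t)\|_\infty+t^\gamma[X'(t)]_\gamma\le R$ on $(0,T]$, and that the functions $X'(t)$ share a nondecreasing modulus of continuity $\omega$. Then*
$$\epsilon_X(T)\le\big(R\,\omega(\sqrt T)\big)^{1/2}+2RT^{\gamma/4}.$$
*In particular, $\epsilon_X(t)\to0$ as $t\to0$ for every $X\in\mathcal O$.*

*Proof.* Let $d=|X'(s+h,t)-X'(s,t)|$ with $h>0$. If $h\le\sqrt t$, then $d^2\le\omega(\sqrt t)\,R\,(h/t)^\gamma$. If $h\ge\sqrt t$, then $(t/h)^{\gamma/2}d\le2Rt^{\gamma/4}$. For the last claim, note that $X'$ is uniformly continuous on $\mathbb T\times[0,T]$. ∎

### 4.2. Bounds for the mapping $\mathcal T$

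**Lemma 4.2.** *Let $\sigma=\min\{\frac\gamma2,\frac14-\frac\gamma2\}>0$. There is $C_*=C_*(p,\lambda,R,Q)\ge1$ such that, for $T\le T_0$ and $X,Y\in\mathcal A$,*
$$\|\mathcal TX-\bar X\|_{\mathcal X}\le C_*(\epsilon_X^2+T^\sigma),\qquad\|\mathcal TX-\mathcal TY\|_{\mathcal X}\le C_*(\epsilon_X+\epsilon_Y+T^\sigma)\|X-Y\|_{\mathcal X}.$$
*Moreover, $\mathcal TX\in C([0,T];C^1)$.*

*Proof.* Since $T\le1$,
$$N_\gamma(W)\le\sup_tt^\gamma\|W(t)\|_{C^\gamma},\qquad N_\alpha(W)\le\sup_tt^{\alpha/2}\|W(t)\|_{\alpha;t}.$$
Lemmas 3.1, 3.2, 3.4, and A.4 therefore give
$$N_\gamma(g_X)\le C\epsilon_X^2,\qquad N_\gamma(H_X)\le CT^{\gamma/2},$$
$$N_\gamma(b_X\circ X)\le CT^{1/2-\gamma},\qquad N_\beta(U\circ X)\le CT^{1/4-\gamma/2}.$$
The four differences obey the same bounds multiplied by $\|Z\|_{\mathcal X}$, with $\epsilon_X+\epsilon_Y$ in place of $\epsilon_X^2$. For the last two terms we use (3.1) in Lemma A.4, together with
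$$b_X\circ X-b_Y\circ Y=(b_X\circ X-b_X\circ Y)+(b_X-b_Y)\circ Y .$$
Lemma A.3 now gives both inequalities.

A finite $\mathcal X$ norm implies continuity in $C^1$ at positive times. The first inequality, applied on $[0,t]$, and Lemma 4.1 give continuity at $t=0$. ∎

### 4.3. Contraction mapping and the proof of Proposition 4.1

By Lemma A.3, $\|\bar X\|_{\mathcal X}\le C_pM$. Set
$$R=C_pM+\lambda,\qquad\delta=\min\{\lambda/2,\ 1/(10C_*)\}.$$
The operator $S(t)$ is convolution with a probability kernel, which is an approximate identity as $t\to0$. So each $\bar X'(t)$ has modulus $\omega$, and $\bar X'(t)\to X_0'$ uniformly, at a rate determined by $\omega$ and $M$. By Lemma 4.1, we can choose $T\le T_0$, depending only on $p,\lambda,M,Q,\omega$, such that
$$\sup_{t\le T}\|\bar X'(t)-X_0'\|_\infty\le\lambda/2,\qquad\epsilon_{\bar X}(T)\le\delta,\qquad T^\sigma\le\delta^2 .$$

The set
$$\{X\in C([0,T];C^1):\ X(0)=X_0,\ \|X-\bar X\|_{\mathcal X}\le\delta\}$$
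is a complete metric space contained in $\mathcal A$, and its elements satisfy $\epsilon_X\le2\delta$. On this set, Lemma 4.2 gives
$$\|\mathcal TX-\bar X\|_{\mathcal X}\le5C_*\delta^2\le\delta,\qquad\|\mathcal TX-\mathcal TY\|_{\mathcal X}\le5C_*\delta\|X-Y\|_{\mathcal X}\le\tfrac12\|X-Y\|_{\mathcal X}.$$
Hence $\mathcal T$ has a fixed point $X$, and $(u[X],X)$ is a mild solution.

It remains to check the bounds. We have $\|X'(t)-X_0'\|_\infty\le\lambda\le\lambda_0/2$ and $\lambda_0\le M_0$. Hence $\|X'(t)\|_\infty\le2M_0$ and $|X(t)|_*\ge\lambda_0/2$. By (A.2) below,
$$t^\gamma[X'(t)]_\gamma\le3M_0+\delta\le4M_0 .$$
Decrease $T$ so that the term $CT^{\gamma/2}$ in Lemma 3.4 is at most $\lambda^{1+2\gamma}$. Since $\lambda^{1+2\gamma}\le Q_0$, we get $\|u\|_{\mathcal U_\gamma}\le C_pQ_0$. ∎

## 5. Properties of the Mild Solutions

### 5.1. Regularity of the mild solutions

In this section $T$ may be any finite number. By (2.4) and the semigroup property, (2.7) implies, for $0\le t_0\le t\le T$,
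$$u(t)=e^{(t-t_0)\Delta}u(t_0)+\int_0^{t-t_0}\Big(F_r[X(t-r)]-e^{r\Delta}\mathbb P\operatorname{div}(u\otimes u)(t-r)\Big)\,dr.\tag{5.1}$$
Conversely, (2.7) on $[0,t_0]$ and (5.1) on $[t_0,T]$ imply (2.7) on $[0,T]$.

**Lemma 5.1.** *Let $(u,X)$ meet all the requirements of Definition 2.1, except possibly (2.8). Then $u$ is continuous on $\mathbb R^2\times(0,T]$ and $\sup_tt^\gamma\|u(t)\|_\infty<\infty$. Moreover, (2.8) is equivalent to*
$$X(s,t)=X_0(s)+\int_0^tu(X(s,\tau),\tau)\,d\tau.\tag{5.2}$$

*Proof.* By (5.1), $u(t_0+\cdot)$ solves (2.7) with datum $u(t_0)$ and string $X(t_0+\cdot)$. These satisfy the hypotheses of Lemma 3.4 with $\lambda,R,Q$ independent of $t_0$. So $u(t_0+\cdot)$ is uniformly bounded in $\mathcal U_\gamma$ on intervals of length at most $T_0$. This bounds $t^\gamma\|u(t)\|_\infty$. It also bounds $\|u(t)\|_{C^\gamma}$ away from $t=0$.

Insert these bounds and (3.8) into (5.1). For $0<t_1\le t_0\le t\le\min\{t_0+1,T\}$ we obtain
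$$\|u(t)-u(t_0)\|_\infty\le C(t_1)(t-t_0)^{\gamma/2}.$$
Thus $u$ is continuous.

By (2.9), $W=u\circ X+\frac14\Lambda X$, so $\|W(t)\|_\infty\le Ct^{-\gamma}$. Taking Fourier coefficients in $s$, both (2.8) and (5.2) say that
$$\hat X_n(t)=\hat X_{0,n}+\int_0^t\big(\hat W_n-\tfrac{|n|}4\hat X_n\big)\,d\tau\qquad\text{for all }n\in\mathbb Z.\qquad∎$$

By (5.1) and (5.2), a mild solution restricted to $[t_0,T]$ is a mild solution with data $(u(t_0),X(t_0))$.

### 5.2. Uniqueness and continuation of the mild solutions

**Proposition 5.1.** *Two mild solutions on $[0,T]$ with the same initial data coincide.*

*Proof.* Let $(u,X)$ be a mild solution, and take $\lambda=\lambda_0/2$. On a short interval we have $\|X'(t)-X_0'\|_\infty\le\lambda$, and $X\in\mathcal O$ for some $R$. After shortening the interval, $u=u[X]$ by Lemma 3.4. So (2.9) reads
$$W=\big(\tfrac14\Lambda X+a_X\circ X+b_X\circ X\big)+U\circ X .$$
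By Privalov's theorem and Lemmas 3.3, 3.4, and A.4, the bracket has finite $N_\gamma$ and the last term has finite $N_\beta$. Lemma A.3 then gives $\|X\|_{\mathcal X}<\infty$.

Given two mild solutions $(u,X)$ and $(v,Y)$, we can therefore enlarge $R$ so that $X$ and $Y$ are fixed points of $\mathcal T$ in $\mathcal A$ on every sufficiently short interval $[0,t]$. On that interval, Lemma 4.2 gives
$$\|X-Y\|_{\mathcal X}\le C_*\big(\epsilon_X(t)+\epsilon_Y(t)+t^\sigma\big)\|X-Y\|_{\mathcal X}.$$
By Lemma 4.1, the coefficient tends to zero with $t$. Hence $X=Y$ near $t=0$, and then $u=v$ there.

Let $t_0$ be the supremum of the times up to which the solutions agree. By continuity (Lemma 5.1), they agree at $t_0$. If $t_0<T$, restarting at $t_0$ gives a contradiction. ∎

*Proof of Theorems 2.1 and 2.2.* Let $T_*$ be the supremum of those $T$ for which a mild solution exists on $[0,T]$. It is positive by Proposition 4.1. By Proposition 5.1, these solutions are all restrictions of one pair $(u,X)$ defined on $[0,T_*)$.

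Suppose $T_*<\infty$. We claim that there is no sequence $t_k\uparrow T_*$ along which $\|u(t_k)\|_p$ and $1/|X(t_k)|_*$ are bounded and $X'(t_k)$ converges in $C(\mathbb T)$.

Along such a sequence, the functions $X'(t_k)$ would be uniformly bounded and equicontinuous. Proposition 4.1 would then give mild solutions starting from $(u(t_k),X(t_k))$, with a common existence time $\tau>0$. Choose $k$ with $t_k+\tau>T_*$. By uniqueness, the solution started at $t_k$ agrees with $(u,X)$ on $[t_k,T_*)$. The two therefore define one pair on $[0,t_k+\tau]$.

This pair satisfies (2.7) by (5.1), and it satisfies (5.2). It also satisfies (2.6): use the old solution up to time $(t_k+T_*)/2$ and the new one afterwards. By Lemma 5.1 it is a mild solution, which contradicts the definition of $T_*$. This proves the claim.

Theorem 2.2 follows, because the failure of (a), (b), and (c) would produce such a sequence. A mild solution on $[0,T]$ with $T\ge T_*$ would also produce one, so $(u,X)$ is maximal. By Proposition 5.1, it is the only maximal mild solution.

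Finally, apply Proposition 4.1 with $\lambda=\lambda_0/2$, $M=M_0$, and $Q=Q_0$. This gives $T<T_*$ and the inequalities in parts 1 and 2 of Theorem 2.1. The continuity of $u$ follows from Lemma 5.1. Part 3 follows from (5.2), (2.9), and part 1. ∎

## Appendix A. Parabolic Estimates and Calculus Results

In Lemmas A.1 to A.3, the constants depend only on the exponents.

**Lemma A.1.** *Let $0<a<b$, $0\le\mu<1$, and $h,t>0$. Then*
$$\int_0^tr^{a-1}\min\{1,(h/r)^b\}(t-r)^{-\mu}\,dr\le Ch^at^{-\mu}.\tag{A.1}$$
*Consequently, if $0<\alpha<1$ and $\|\nabla^j\Phi_r\|_\infty\le Ar^{(\alpha-2-j)/2}(t-r)^{-\mu}$ for $j=0,1$ and $0<r<t$, then*
$$\Big\|\int_0^t\Phi_r\,dr\Big\|_{\alpha;t}\le CAt^{\alpha/2-\mu}.$$

*Proof.* For $r\le t/2$, use $(t-r)^{-\mu}\le2t^{-\mu}$ and extend the integral to $(0,\infty)$. For $r\ge t/2$, bound the minimum by $(h/r)^a$. This proves (A.1).

In the second claim, the supremum is bounded by direct integration. For the increment between $x$ and $y$, use (A.1) with $a=\alpha/2$, $b=1/2$, and $h=|x-y|^2$. ∎

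**Lemma A.2.** *Let $0\le\mu<1$ and $0<\alpha<1$. With suprema taken over $0<\tau\le t$:*

- *(a) $\|\mathcal B[f](t)\|_E\le Ct^{1/2-\mu}\sup\tau^\mu\|f(\tau)\|_E$ for $E=L^p$, $L^\infty$, or $\mathcal M$;*
- *(b) $\|\mathcal B[f](t)\|_{1+\alpha;t}\le Ct^{1/2-\mu}\sup\tau^\mu\|f(\tau)\|_{\alpha;\tau}$;*
- *(c) $\|\mathcal B[f](t)\|_{\gamma;t}\le Ct^{\gamma/2-\mu}\sup\tau^\mu\|f(\tau)\|_{\mathcal M}$;*
- *(d) $\|\mathcal B[f](t)\|_p\le Ct^{1/2-\gamma}\sup\|f(\tau)\|_{p/2}$.*

*Proof.* The kernel of $e^{r\Delta}\mathbb P\operatorname{div}$ consists of entries of $\nabla K_r$. By (2.1),
$$\|\nabla K_r\|_1\le Cr^{-1/2},\qquad\|\nabla K_r\|_{p/(p-1)}\le Cr^{-1/2-\gamma}.$$
Translation invariance gives (a), and Young's inequality gives (d).

For (b), normalize the supremum to be $1$. The derivatives of $K_r$ have mean zero, so for $j=0,1$,
$$\|\nabla^{2+j}K_r*f(t-r)\|_\infty\le Cr^{-1-j/2}\min\big\{\|f(t-r)\|_\infty,\ r^{\alpha/2}[f(t-r)]_\alpha\big\}.$$
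Use the first entry of the minimum when $r\ge t/2$, and the second when $r\le t/2$. In both cases the result is at most $Ct^{-\alpha/2}r^{(\alpha-2-j)/2}(t-r)^{-\mu}$. Lemma A.1 gives $\|\nabla\mathcal B[f](t)\|_{\alpha;t}\le Ct^{-\mu}$. Together with (a), this proves (b).

For (c), summing (2.1) over the disks of radii $2^k\sqrt r$, $k\ge0$, gives
$$\|\nabla^{1+j}K_r*f\|_\infty\le Cr^{(\gamma-2-j)/2}\|f\|_{\mathcal M}.$$
Apply Lemma A.1 again. ∎

**Lemma A.3.** *For $T\le1$ and $\alpha\in\{\gamma,\beta\}$,*
$$\|S(\cdot)X_0+\mathcal I[W]\|_{\mathcal X}\le C_p\big(\|X_0'\|_\infty+N_\alpha(W)\big).$$

*Proof.* View functions on $\mathbb T$ as periodic functions on $\mathbb R$. Then $S(t)$ is convolution with $\frac1\pi\frac{t/4}{(t/4)^2+s^2}$. The derivative of this kernel has $L^1$ norm $8/(\pi t)$. By interpolation,
$$t^\gamma[S(t)X_0']_\gamma\le(2M_0)^{1-\gamma}(8M_0/\pi)^\gamma\le3M_0.\tag{A.2}$$
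The same formula for the kernel gives, for $0<\alpha<1$ and $j=1,2$,
$$\|\partial_s^jS(r)f\|_\infty\le Cr^{\alpha-j}[f]_\alpha,\qquad\|S(r)f-f\|_\infty\le Cr^\alpha[f]_\alpha .$$

Normalize $\|X_0'\|_\infty+N_\alpha(W)=1$, and let $V=S(\cdot)X_0+\mathcal I[W]$. First,
$$\|\mathcal I[W]'(t)\|_\infty\le C\int_0^tr^{\alpha-1}(t-r)^{-\alpha}\,dr\le C .$$
By (A.1), an increment of $\mathcal I[W]'(t)$ over a distance $h$ is at most $C\min\{1,(h/t)^\alpha\}\le C(h/t)^\gamma$. Hence $\|V'(t)\|_\infty+t^\gamma[V'(t)]_\gamma\le C$.

For increments in time, write
$$V(t)-V(t-r)=(S(r)-\mathrm{Id})V(t-r)+\int_{t-r}^tS(t-\tau)W(\tau)\,d\tau .$$
Since $[V]_\beta\le C\|V'\|_\infty$, the supremum of this function is at most
$$Cr^\beta+2rt^{-1/2}\le Cr^{1/2}(r/t)^\gamma .$$
For $r\le t/2$, its $s$-derivative is at most
$$Cr^\gamma(t-r)^{-\gamma}+C\int_{t-r}^t(t-\tau)^{\alpha-1}\tau^{-\alpha}\,d\tau\le C(r/t)^\gamma .$$
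For $r\ge t/2$, the same bound follows from $\|V'\|_\infty\le C$. ∎

**Lemma A.4.** *Let $0<\alpha<1$ and $\|X'\|_\infty,\|Y'\|_\infty\le R$. With $C$ depending only on $R$ and $\alpha$,*
$$\|f\circ X\|_{\alpha;t}\le C\|f\|_{\alpha;t}\le C\|f\|_{1+\alpha;t},\qquad\|f\circ X-f\circ Y\|_{\alpha;t}\le C\|f\|_{1+\alpha;t}\|X-Y\|_{(t)}.$$

*Proof.* The first claim follows from $[f\circ X]_\alpha\le R^\alpha[f]_\alpha$ and interpolation. For the second, let $Z=X-Y$ and write
$$f\circ X-f\circ Y=\int_0^1Z\cdot(\nabla f)\circ(Y+\theta Z)\,d\theta .$$
Then use submultiplicativity, the first claim for $\nabla f$, and $\|Z\|_{\alpha;t}\le3t^{1/2}\|Z\|_{(t)}$. ∎
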